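\documentclass[reqno]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\numberwithin{equation}{section}

\begin{document}

\title[Baxter equation for the elliptic van Diejen system]
{Baxter equation and separation of variables for the elliptic van Diejen system}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
By restricting the quantum integrals of the $n$-particle elliptic van Diejen system to a line, we obtain a Baxter equation: an explicit difference equation of order $2n$ in one variable that is linear in the eigenvalues. For generic couplings, this one-variable problem determines the full joint spectrum of the finite-dimensional reductions of the model, and it separates their variables. Without truncation it determines the spectrum to all orders in the nome. The elliptic Racah polynomials reappear at the free-fermion point.
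\end{abstract}

\maketitle

\section{Introduction}\label{sec1}
The elliptic van Diejen system \cite{D} is a relativistic Calogero-Moser model of $n$ particles with hyperoctahedral symmetry and nine coupling parameters. Its integrability was proved by Komori and Hikami \cite{KH1,KH2} (see also \cite{C2,Ra}). In the trigonometric limit it is diagonalized by the Koornwinder polynomials \cite{K}, and the eigenvalues can be read off from triangularity. At the elliptic level triangularity is lost.

For one particle the eigenvalue problem is the difference Heun equation. Chalykh solved it by a Bethe ansatz at integral couplings \cite{C1}, and Ruijsenaars developed its Hilbert space theory \cite{Ru}. Van Diejen and G\"orbe found a finite-dimensional reduction whose spectrum consists of the zeros of an elliptic Racah polynomial \cite{DG1}. Less is known for several particles. The finite reduction was extended to all $n$ in \cite{DG2}, where the eigenfunctions are identified in the trigonometric limit and at the free-fermion value $g=1$ of the pair coupling. Particular eigenfunctions for restricted parameters are constructed in \cite{AN}.

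Sklyanin's program of separation of variables \cite{S} asks for a reduction of such an $n$-body spectral problem to one equation in one variable, the Baxter equation. For root systems of type $A$ this was achieved for the classical Ruijsenaars system \cite{KNS} and for the Jack polynomials \cite{KMS}. For the quantum elliptic Ruijsenaars system one has the Wronski relations of Noumi and Sano \cite{NS} and the commuting $Q$-operators of Rains and Rosengren \cite{RR}. To our knowledge, the literature contains no Baxter equation for the elliptic van Diejen system with $n>1$ and general $g$.

The aim of this note is to derive this equation and to prove that it characterizes the spectrum. We freeze $n-1$ particles in a string at the boundary. On the remaining line the $n$ quantum integrals collapse to explicit five-term expressions, and elimination gives a scalar equation of order $2n$ (Theorem \ref{baxter:thm}). No relation between the couplings is needed for this. We then prove the converse in three settings (Theorems \ref{main:thm} and \ref{formal:thm}). For the lattice model of \cite{DG1,DG2} at level $M$, the joint spectrum is the solution set of an explicit quadratic equation for an $M\times n$ matrix. On the invariant spaces of theta functions it consists of the points where the Baxter equation has a solution of Bethe form. In both cases we obtain an invertible linear map that sends each eigenfunction to a product $Q(t_1)\cdots Q(t_n)$. Finally, without truncation, the Baxter equation singles out precisely the perturbation series of the eigenvalues in the nome. This last result concerns formal series; we do not prove a quantization condition for the $L^2$ problem at a fixed nome.

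Several ingredients have precedents. That the separated function is the eigenfunction with all but one of its variables frozen is familiar from \cite{KMS}. Residue conditions of the kind used below go back to \cite{GKV} and were applied to the van Diejen system in \cite{Ra}. Bases generated by the integrals from one covector occur in \cite{MN} and, for the lattice Ruijsenaars model, in \cite{DG3}. Our count of solutions is that of a rectangular multiparameter eigenvalue problem \cite{SS}.

The material is arranged as follows. Section \ref{sec2} recalls the quantum integrals and verifies the properties of their coefficients that we need. Section \ref{sec3} derives the Baxter equation. Section \ref{sec4} contains the description of the spectrum and the separation of variables. In Section \ref{sec5} we deduce a level-rank duality and recover the elliptic Racah polynomials.

\section{Elliptic van Diejen system}\label{sec2}

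\subsection{Hamiltonian}
As in \cite{DG1} we employ the Jacobi theta functions with nome $p$ in the normalization
\[
[z]=[z]_1=\frac{\theta_1(\frac{\alpha}{2}z)}{\frac{\alpha}{2}\theta_1'(0)},\qquad
[z]_r=\frac{\theta_r(\frac{\alpha}{2}z)}{\theta_r(0)}\quad (r=2,3,4),
\]
so that $[2z]=2\prod_r[z]_r$. We also use the permutations $\pi_1=\mathrm{id}$, $\pi_2=(12)(34)$, $\pi_3=(13)(24)$, $\pi_4=(14)(23)$, and we abbreviate $[z\pm y]_r=[z+y]_r[z-y]_r$. Let $\Omega$ be the lattice of zeros of $[z]$. Put $\omega_1=0$, and for $r>1$ let $\omega_r$ be a zero of $[z]_r$ with $2\omega_r$ primitive in $\Omega$.

The couplings are $g$ and $u_r,v_r$ ($1\le r\le 4$). They are assumed to be \emph{generic}: together with $1$ and a basis of $\Omega$ they are linearly independent over $\mathbb{Q}$, except for the one relation imposed in case (a) or (b) of Section \ref{sec4}. Let
\[
\mathrm{A}(z)=\prod_{r}\frac{[z+u_r]_r[z+\frac12+v_r]_r}{[z]_r[z+\frac12]_r},\qquad
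\mathrm{G}(z)=\frac{[z+g]}{[z]},
\]
\[
\Pi_r=2\prod_s[u_{\pi_r(s)}-\tfrac12]_s[v_{\pi_r(s)}]_s,\qquad
\ell=-(n-1)g-\tfrac12\sum_r(u_r+v_r).
\]
For $\mu\in\{0,\pm1\}^n$ with support $J$ we write $|\mu|=|J|$, $(T_\mu f)(x)=f(x+\mu)$ and
\begin{multline*}
V_\mu(x)=\prod_{j\in J}\mathrm{A}(\mu_jx_j)
\prod_{j\in J,\ l\notin J}\mathrm{G}(\mu_jx_j+x_l)\,\mathrm{G}(\mu_jx_j-x_l)\\
\times\prod_{j,l\in J,\ j<l}\mathrm{G}(\mu_jx_j+\mu_lx_l)\,\mathrm{G}(\mu_jx_j+\mu_lx_l+1).
\end{multline*}
The Hamiltonian reads
\begin{equation}\label{H}
H=\sum_{|\mu|=1}V_\mu T_\mu+U,\qquad
U(x)=\sum_r\frac{\Pi_r}{[g][g-1]}\prod_{j=1}^n\frac{[x_j\pm(\frac12-g)]_r}{[x_j\pm\frac12]_r}.
\end{equation}
It is invariant under the group $W$ of signed permutations. For $n=1$ it is the difference Heun operator of \cite{DG1}.

Replacing every $[z]_r$ in a formula by $e^{cz^2/2}[z]_r$ will be called a \emph{change of gauge}. For each primitive period $\varpi$ there is an \emph{adapted} gauge $c=c_\varpi$ in which
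\begin{equation}\label{half}
[z+\varpi/2]_s=\lambda_s[z]_{\pi_r(s)}\qquad(\varpi/2\equiv\omega_r \bmod \Omega)
\end{equation}
with constants $\lambda_s$. In this gauge all four functions are $\varpi$-periodic up to sign. The original gauge is adapted to $2\pi/\alpha$.

\subsection{Quantum integrals}
By a \emph{wall} we mean a hyperplane on which one of the roots $\beta=x_j\pm x_l$ or $\beta=2x_j$ takes a fixed value in $\mathbb{Z}+\Omega$. The operators in the next proposition are those of \cite{KH1,KH2}. We include a proof, modeled on \cite{GKV,Ra}, because we need the listed properties in this precise form.

\begin{proposition}[Quantum Integrals]\label{int:prp}
There exist commuting $W$-invariant operators
$H_k=\sum_{\mu\in\{0,\pm1\}^n,\,|\mu|\le k}c_\mu T_\mu$ $(1\le k\le n)$ with the following properties.

\emph{(i)} One has $c_\mu=V_\mu$ if $|\mu|=k$, and $H_1-H$ is constant.

\emph{(ii)} Away from the walls, $c_\mu$ is holomorphic and vanishes wherever $V_\mu$ does.

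\emph{(iii)} A change of gauge turns $H_k$ into a multiple of $e^{c\ell x^2}H_ke^{-c\ell x^2}$, where $x^2=\sum_jx_j^2$.

\emph{(iv)} In the gauge adapted to $\varpi$, the $c_\mu$ are $\varpi$-periodic in each variable and have at most simple poles on the walls $\beta\in\mathbb{Z}+\mathbb{Z}\varpi$. On such a wall define $\mu'$ by $x+\mu'\equiv s_\beta(x+\mu)$ modulo $\varpi\mathbb{Z}^n$, where $s_\beta\in W$ is the reflection in $\beta$. Then $c_\mu+c_{\mu'}$ has no pole on the wall. In particular, $c_\mu$ has none if $\mu'=\mu$.
\end{proposition}

\begin{proof}
Let $s_0,\dots,s_n$ be the reflections in the simple affine roots $\beta_0=1-2x_1$, $\beta_i=x_i-x_{i+1}$ and $\beta_n=2x_n$, acting on functions. Put $\gamma_0=\frac12\sum v_r$, $\gamma_n=\frac12\sum u_r$ and $\gamma_i=g$ otherwise. Define
\[
\psi_i(t)=\frac{[g][\beta_i+t]}{[\beta_i][t]}\quad(0<i<n),\qquad
\psi_i(t)=\sum_rh_{i,r}\frac{[\frac12\beta_i+2t]_r}{[\frac12\beta_i]_r[2t]}\quad(i=0,n).
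\]
The constants $h_{i,r}$ are fixed by matching residues, so that $\psi_n(\gamma_n)$ equals
$\prod_r[\frac12\beta_n+u_r]_r/[\frac12\beta_n]_r$ and $\psi_0(\gamma_0)$ equals $\prod_r[\frac12\beta_0+v_r]_r/[\frac12\beta_0]_r$.
For an affine-linear function $\eta$ write $\eta-s_i\eta=\eta_i\beta_i$ and set
\[
R_i(\eta)=\psi_i(\gamma_i)s_i-\psi_i(-\eta_i).
\]
To a reduced word $w=s_{i_1}s_{i_2}\cdots$ we attach the product
\[
R_w(\eta)=R_{i_1}(\eta)R_{i_2}(s_{i_1}\eta)R_{i_3}(s_{i_2}s_{i_1}\eta)\cdots=\sum_{u\le w}r_uu .
\]
It has three properties.

First, write each inversion of $u$ (a positive affine root $\beta$ with $u^{-1}\beta<0$) as $u'\beta_i$, and let $V_u$ be the product of the corresponding functions $u'\psi_i(\gamma_i)$. Any subword with product $u$ picks up each of these factors. Hence $r_u$ vanishes with $V_u$ away from the walls, and $r_w=V_w$.

Second, let $\eta^0=\sum_j(\gamma_n+(n-j)g)x_j$ and $F=\ell x^2+\eta^0$. Then $F-s_iF=\gamma_i\beta_i$ for $0\le i\le n$. A change of gauge multiplies $\psi_i(t)$ by $e^{ct\beta_i}$ and by a constant independent of $t$. It therefore turns $R_w(\eta)$ into a multiple of
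\begin{equation}\label{cov}
e^{c(F-\eta)}R_w(\eta)e^{-c(F-w^{-1}\eta)}.
\end{equation}

Third, in the gauge adapted to $\varpi$ the function $\psi_i(t)$ is periodic, and by \eqref{half} its residues on $\beta_i\in\mathbb{Z}\varpi$ do not depend on $t$. So $R_w(\eta)$ preserves the periodic meromorphic functions that have no pole on the walls $\beta\in\mathbb{Z}+\mathbb{Z}\varpi$. Modulo $\varpi\mathbb{Z}^n$, a general point of such a wall is fixed only by the identity and by one affine reflection $s$. Testing on functions with prescribed jets shows that $r_u$ has at most a simple pole there and that $r_u+r_{su}$ has none.

These properties imply that $R_w(\eta)$ does not depend on the reduced word. It suffices to treat a braid relation. Suppose the difference $\sum_{u<w}r_uu$ of its two sides is nonzero, and take $u$ of maximal length with $r_u\ne0$. By the third property $r_u$ has poles only at inversions of $u$, so $r_u/V_u$ is entire by the first. By \eqref{cov}, its product with $e^{c_\varpi(uw^{-1}\eta-\eta)}$ is $\varpi$-periodic for every primitive $\varpi$. Since $uw^{-1}\neq1$ has finite order, for general $\eta$ this makes $r_u/V_u$ a holomorphic section of a nontrivial flat line bundle on $(\mathbb{C}/\Omega)^n$. Such a section vanishes, which is a contradiction.

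Now let $Y_k=R_w(\eta^0)$ for the translation $w=T_{1^k}$, where $1^k=e_1+\dots+e_k$. Lengths of dominant translations add, and translations change $\eta^0$ only by a constant. Hence the $Y_k$ commute. For $i\ge1$ we have $R_i(\eta^0)=(1+s_i)\psi_i(\gamma_i)s_i$, whose image consists of all $s_i$-invariant meromorphic functions. For $i=k$ this operator is a left factor of $Y_k$. For $i\ne k$ it commutes with $Y_k$, because $s_iw=ws_i$ with lengths adding. Thus $Y_k$ preserves the $W$-invariant functions, on which it acts as a $W$-invariant difference operator $H_k$ with $c_\mu=\sum_{u\in T_\mu W}r_u$.

Only $\mu$ in the convex hull of $W1^k$ occur. For dominant $\mu$, the translation $T_\mu$ is the shortest element of $T_\mu W$, its inversions are shared by the whole coset, and $V_{T_\mu}=V_\mu$. The three properties now give (ii)--(iv) and the first claim of (i). Finally, $H$ satisfies (iii) and (iv) by inspection, so $H_1-H$ is an elliptic function without poles.
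\end{proof}

\section{Baxter equation}\label{sec3}

\subsection{Restriction to a line}
Let
\[
a=u_1,\quad b=a+(n-1)g,\quad \kappa=\tfrac12(1+g),\quad \xi_k=b-kg,\quad y_k=\xi_k+\kappa ,
\]
and $\rho=(\xi_0,\dots,\xi_{n-1})$. To a function $f$ of $n$ variables we attach the functions
\begin{equation}\label{Phi}
\Phi_k(z)=f(z,\xi_1+1,\dots,\xi_{k-1}+1,\xi_k,\dots,\xi_{n-1})\qquad(1\le k\le n).
\end{equation}
To describe the action of the quantum integrals on the line $(z,\xi_1,\dots,\xi_{n-1})$, we introduce
\[
X(z)=\mathrm{A}(z)\frac{[z+b+1][z-a+g]}{[z-b][z+a]},\qquad
Y(y)=\frac{[2y+2\kappa]}{[2y]}X(-y-\kappa),
\]
\[
C_r=\epsilon_r\Pi_r\frac{[a+\frac12-g]_r}{[a-\frac12]_r},\qquad
\epsilon_1=1,\quad \epsilon_r=-\tfrac12\wp''(\omega_r)\ \ (r>1),
\]
where $\wp$ is the Weierstrass function of $\Omega$. With $T$ the shift $z\to z+1$, put
\begin{subequations}
\begin{equation}\label{Hk}
\mathrm{h}_k=\frac{X(z)}{[z+\kappa\pm y_k]}T+\frac{X(-z)}{[-z+\kappa\pm y_k]}T^{-1}
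+\sum_r\frac{C_r}{[z\pm\frac12]_r[y_k\pm\frac g2]_r},
\end{equation}
\begin{equation}
\mathrm{a}_k=\frac{Y(y_k)}{[y_k+\kappa\pm z]},\qquad
\mathrm{c}_k=\frac{Y(-y_k)}{[-y_k+\kappa\pm z]},
\end{equation}
and
\begin{equation}\label{Lam}
\Lambda_k\Phi=[z\pm b]\bigl(\mathrm{a}_k\Phi_{k-1}+\mathrm{h}_k\Phi_k+\mathrm{c}_k\Phi_{k+1}\bigr)
\end{equation}
\end{subequations}
for $1\le k\le n$. Here $\mathrm{a}_1=\mathrm{c}_n=0$, because $X(-b-1)=X(a-g)=0$. The coefficient of $\Phi_k(z+1)$ in $\Lambda_k\Phi$ is
\begin{equation}\label{Ak}
A_k(z)=\mathrm{A}(z)\frac{[z+b][z+b+1][z-a+g]}{[z+a][z+\xi_{k-1}+1][z-\xi_k]}.
\end{equation}

\begin{lemma}[Residues]\label{res:lem}
The coefficients in $\Lambda_k\Phi$ have the following properties.

\emph{(i)} The residues of $A_k$ at $z=\xi_k$ and at $z=-\xi_{k-1}-1$ are opposite to those of the coefficients of $\Phi_{k+1}(z)$ and of $\Phi_{k-1}(z)$, respectively.

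\emph{(ii)} A change of gauge multiplies the coefficient of $\Phi_k(z)$ by a constant, and $A_k$ by the same constant times $e^{-c\ell(2z+1)}$.

\emph{(iii)} In the gauge adapted to $2\omega_r$ (in any gauge if $r=1$), the two coefficients in \emph{(ii)} have opposite residues at $z=\omega_r-\frac12$.
\end{lemma}

\begin{proof}
The poles in (i) are at $z=-y-\kappa$ with $y=-y_k$ and $y=y_k$. Up to the factor $[z\pm b]$, the two residues are $X(-y-\kappa)/[-2y]$ and $Y(y)/[2y+2\kappa]$, which are opposite.

For (ii) we add the squares of the arguments of the theta functions, counting denominators negatively. With $S=\sum_r(u_r^2-u_r+v_r^2)+(1-g)(2a-g)+\frac12(1-g^2)$, every term of the sum in \eqref{Hk} gives $S-2z^2-2y_k^2$. The coefficient of $T$ gives the same expression minus $2\ell(2z+1)$.

For (iii), it follows from \eqref{half} that the residues of the corresponding coefficients of $\mathrm{h}_k$ are
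\[
-\frac{\Pi_r\,[a+\frac12-g]_r}{\lambda_1^2\,[1]\,[a-\frac12]_r[\frac g2\pm y_k]_r}
\quad\text{and}\quad
-\frac{C_r}{\lambda_r^2\,[1]\,[y_k\pm\frac g2]_r},
\]
with $\lambda_1=1$ if $r=1$. They cancel for $r=1$ because $[z]$ is odd. They cancel for $r>1$ because $[z]_r^2/[z]^2=\wp(z)-\wp(\omega_r)$ implies $\lambda_r^2/\lambda_1^2=-\epsilon_r$.
\end{proof}

\begin{proposition}[Five-term Relation]\label{five:prp}
The span of $1,H_1,\dots,H_n$ has a basis $1,\hat H_1,\dots,\hat H_n$ such that for all $f$
\begin{equation}\label{five}
(\hat H_kf)(z,\xi_1,\dots,\xi_{n-1})=(\Lambda_k\Phi)(z)\qquad(1\le k\le n).
\end{equation}
Moreover, $\hat H_1=H-U(\rho)$.
\end{proposition}

\begin{proof}
We restrict the coefficients $c_\mu$ of some $H_l$ to the line. By genericity the line is transversal to the walls that it meets, and meets only one at a time. This happens at $2z\in\mathbb{Z}+\Omega$ and at $z\in\pm\xi_i+\mathbb{Z}+\Omega$ with $1\le i<n$. Since $\mathrm{G}(-g)=\mathrm{A}(-a)=0$, Proposition \ref{int:prp}(ii) shows that $c_\mu$ vanishes on the line unless $\mu_2\ge\dots\ge\mu_n\ge0$. Hence
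\[
(H_lf)(z,\xi_1,\dots)=\sum_{k=1}^n\bigl(A_k^*(z)\Phi_k(z+1)+A_k^*(-z)\Phi_k(z-1)+B_k^*(z)\Phi_k(z)\bigr),
\]
with $B_k^*$ even. By Proposition \ref{int:prp}(iii),(iv) and Lemma \ref{res:lem}(ii), the functions $B_k^*$ and $A_k^*/A_k$ are elliptic.

By Proposition \ref{int:prp}(iv), all poles are simple and occur in pairs of surviving coefficients. Up to $z\to-z$ and periods, these pairs are
\[
(A_k^*,B_k^*)\ \text{at}\ \omega_r-\tfrac12,\qquad
(A_k^*,B_{k+1}^*)\ \text{at}\ \xi_k,\qquad
(A_k^*,B_{k-1}^*)\ \text{at}\ -\xi_{k-1}-1,
\]
and $(A_k^*(z),A_k^*(-z))$ at $\omega_r$. In the first three cases the residues obey the same relations as in Lemma \ref{res:lem}.

In particular, every pole of $A_k^*$ is a pole of $A_k$. On the line, $V_{1^k}$ telescopes to a nonzero multiple of $A_k$. The zeros of $A_k$ are simple and lie on no wall, so they are zeros of $A_k^*$. It follows that $A_k^*=t_kA_k$ with a constant $t_k$, where $t_l\ne0$ and $t_k=0$ for $k>l$.

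Upon subtracting $\sum_kt_k\Lambda_k\Phi$ we are left with $\sum_kB_k(z)\Phi_k(z)$. The elliptic functions $B_k$ have no poles by the residue relations, so they are constant. For $k\ge2$ the function $B_k^*$ vanishes at $z=b$, because the corresponding $V_\mu$ contains the factor $\mathrm{G}(\xi_1-z)$. The unshifted coefficients in \eqref{Lam} vanish there too. Hence $B_k=0$ for $k\ge2$, and the restriction of $H_lf$ is $B_1\Phi_1+\sum_{k\le l}t_k\Lambda_k\Phi$. Inverting this triangular system yields \eqref{five}. For $H$ itself, $t_1=1$ and $B_1=U(\rho)$.
\end{proof}

\subsection{Elimination}
If $\hat H_kf=E_kf$ for $1\le k\le n$, then by Proposition \ref{five:prp} the functions \eqref{Phi} satisfy the closed system
\begin{equation}\label{sys}
\Lambda_k\Phi=E_k\Phi_1\qquad(1\le k\le n).
\end{equation}
Put $\mathrm{c}_0=-1/[z\pm b]$. We define difference operators $D_k$ of order $2(n-k)$ by $D_{n+1}=0$, $D_n=1$ and the three-term recurrence
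\begin{equation}\label{rec}
D_{k-1}=-\bigl(D_k\mathrm{h}_k+D_{k+1}\mathrm{a}_{k+1}\bigr)\mathrm{c}_{k-1}^{-1}\qquad(k=n,\dots,1).
\end{equation}

\begin{theorem}[Baxter Equation]\label{baxter:thm}
Let $f$ be a meromorphic joint eigenfunction of $\hat H_1,\dots,\hat H_n$ with eigenvalues $E_1,\dots,E_n$, whose polar set contains none of the lines in \eqref{Phi}. Then $Q(z)=f(z,\xi_1,\dots,\xi_{n-1})$ satisfies
\begin{equation}\label{baxter}
\boxed{\bigl(D_0-E_1D_1-\dots-E_nD_n\bigr)\frac{Q(z)}{[z\pm b]}=0 .}
\end{equation}
The map $\Ph\mapsto\Phi_1$ is a bijection from the meromorphic solutions of \eqref{sys} onto those of \eqref{baxter}.
\end{theorem}

\begin{proof}
By \eqref{rec}, for arbitrary $\Phi$ the terms with $\Phi_2,\dots,\Phi_n$ cancel in
\[
\sum_{k=1}^nD_k\frac{\Lambda_k\Phi-E_k\Phi_1}{[z\pm b]}
=\Bigl(D_0-\sum_{k=1}^nE_kD_k\Bigr)\frac{\Phi_1}{[z\pm b]} .
\]
The first $n-1$ equations of \eqref{sys} express $\Phi_2,\dots,\Phi_n$ in terms of $\Phi_1$. Since $D_n=1$, the last one is then equivalent to \eqref{baxter}.
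\end{proof}

\section{Spectrum and separation of variables}\label{sec4}

\subsection{Finite-dimensional reductions}
Fix a positive integer $M$ and let $z_j=b+j$. In each of the following cases we have a space $\mathcal{F}$ of dimension $M+1$ and an $n$-particle space $\mathcal{V}$ of dimension $\binom{M+n}{n}$.

\smallskip
(a) \emph{Lattice model} \cite{DG1,DG2}: $u_1+u_2+(n-1)g+M=\pi/\alpha$. Here $\mathcal{F}$ consists of the functions on $\{z_0,\dots,z_M\}$, and $\mathcal{V}$ of the functions on the points $\rho+\lambda$ with integers $M\ge\lambda_1\ge\dots\ge\lambda_n\ge0$.

(b) \emph{Theta functions}: $\ell=M$. Here $\mathcal{F}$ is the space of even theta functions $\mathrm{const}\cdot\prod_{j=1}^M[z\pm\zeta_j]$, and $\mathcal{V}=\mathrm{Sym}^n\mathcal{F}$ consists of the symmetric functions that lie in $\mathcal{F}$ in each variable.

(c) \emph{Trigonometric limit}: $p=0$. Here $\mathcal{F}$ consists of the polynomials of degree at most $M$ in $\cos\alpha z$, and $\mathcal{V}=\mathrm{Sym}^n\mathcal{F}$. All operators above are regular at $p=0$, so the identities between them persist.
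\smallskip

The operators $H_k$ act on $\mathcal{V}$. Indeed, for a partition $\lambda$ the point $\rho+\lambda$ lies on no wall, and $V_\mu(\rho+\lambda)=0$ unless $\lambda+\mu$ is a partition. In case (a) we also have $\mathrm{A}(z_M)=0$, so Proposition \ref{int:prp}(ii) applies. In case (b) the functions $e^{c_\varpi Mx^2}f$ with $f\in\mathcal{V}$ are $\varpi$-periodic and $W$-invariant. By parts (iii) and (iv), $H_kf$ is then entire and has the quasi-periodicity of $f$. The same argument works in case (c), where the coefficients are bounded as $e^{i\alpha x_j}\to0,\infty$.

Let $\mathcal{A}\subset\mathrm{End}(\mathcal{V})$ be the commutative unital algebra generated by the $H_k$, and let $\mathrm{ev}_\lambda$ denote evaluation at $\rho+\lambda$.

\begin{lemma}[Cyclicity]\label{cyc:lem}
The map $P\mapsto\mathrm{ev}_0\circ P$ is a linear isomorphism $\mathcal{A}\to\mathcal{V}^*$.
\end{lemma}

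\begin{proof}
Let $\lambda$ be a partition with $k\geq 1$ nonzero parts, with $\lambda_1\le M$ in case (a). Then $\mathrm{ev}_{\lambda-1^k}\circ H_k$ is a nonzero multiple of $\mathrm{ev}_\lambda$ plus evaluations at partitions that are lower in the dominance order. By induction, every $\mathrm{ev}_\lambda$ is in the image. These functionals span $\mathcal{V}^*$. In cases (b) and (c) this is because the points $\rho+\lambda$ contain products of arbitrarily large sets of inequivalent points. Finally, if $\mathrm{ev}_0P=0$, then $\mathrm{ev}_0P'P=0$ for all $P'\in\mathcal{A}$, so $P=0$.
\end{proof}

\subsection{Counting the solutions}
For $f\in\mathcal{V}$, the restrictions \eqref{Phi} belong to a space $\mathcal{U}$ of dimension $Mn+1$ with coordinates
\begin{equation}\label{coord}
\Phi_{01}=\Phi_1(z_0)\quad\text{and}\quad \Phi_{jk}=\Phi_k(z_j)\quad(1\le j\le M,\ 1\le k\le n).
\end{equation}
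In case (a) we take this as the definition of $\mathcal{U}$. In cases (b) and (c) we let $\mathcal{U}$ be the space of all $\Phi\in\mathcal{F}^n$ with
\begin{equation}\label{match}
\Phi_{k+1}(\xi_k)=\Phi_k(\xi_k+1)\qquad(1\le k<n),
\end{equation}
a condition that holds for \eqref{Phi} by the symmetry of $f$. Interpolation of $\Phi_k$ at $z_1,\dots,z_M$ and $\xi_{k-1}$ shows that \eqref{coord} are coordinates, and that $\Phi_k(z_{M+1})$ is a combination of the $\Phi_{jk'}$ with $k'\le k$.

Consider the linear forms
\[
L_{j0}=\Phi_1(z_j),\qquad L_{jk}=(\Lambda_k\Phi)(z_j)\qquad(0\le j\le M,\ 1\le k\le n).
\]
From \eqref{Lam} and \eqref{Ak} we read off that
\begin{equation}\label{d}
L_{0k}=\frac{d\,\Phi_{1k}}{[y_0\pm y_k]},\qquad d=\mathrm{A}(b)\frac{[2b][2b+1][ng]}{[a+b]} .
\end{equation}
Moreover, $A_k(-z_1)=0$ for $k\ge2$, and in case (a) also $A_k(z_M)=0$. So in all cases we obtain a linear map $L:\mathcal{U}\to\mathbb{C}^{M+1}\otimes\mathbb{C}^{n+1}$. Let $Z\subset\mathbb{P}^M\times\mathbb{P}^n$ be the subscheme, with homogeneous coordinates $Q_0,\dots,Q_M$ and $E_0,\dots,E_n$, on which the matrix $(Q_jE_k)$ lies in $L(\mathcal{U})$.

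\begin{lemma}[Finiteness]\label{fin:lem}
The map $L$ is injective, and $Z$ is a finite scheme contained in the chart $Q_0=E_0=1$. The monomials of degree $n$ in $Q_0,\dots,Q_M$ restrict to a basis of its coordinate ring $\mathcal{O}(Z)$.
\end{lemma}

\begin{proof}
Assign to the coordinate $\Phi_{jk}$ the weight $j+k-1$. Then $L_{jk}$ involves only coordinates of weight at most $j+k$. For $j+k=m\ge1$, the coordinates of weight $m$ that occur in $L_{jk}$ are $\Phi_{j+1,k}$ (if $j<M$ and $k\ge1$) and $\Phi_{j,k+1}$ (if $j\ge1$ and $k<n$). Their coefficients are nonzero. So the $L_{jk}$ with $j+k=m$ are the vertices of a path whose edges are the coordinates of weight $m$.

Suppose that all coordinates of weight less than $m$ vanish, and that at most one of these $L_{jk}$ is nonzero. Working inwards from both ends of the path, we find that all coordinates of weight $m$ vanish. Hence so do all these $L_{jk}$.

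Since $L_{00}=\Phi_{01}$, this shows that $L$ is injective. Next let $L\Phi=(Q_jE_k)$, and let $Q_{j_0}$ and $E_{k_0}$ be the first nonzero homogeneous coordinates. Then $L_{j_0k_0}$ is the only nonzero $L_{jk}$ with $j+k\le j_0+k_0$, which forces $j_0=k_0=0$. Thus the projective scheme $Z$ lies in an affine chart and is finite.

The subspace $L(\mathcal{U})$ has codimension $M+n$. So $Z$ is a complete intersection of $M+n$ bilinear forms, and their Koszul complex resolves $\mathcal{O}_Z$. After twisting by $\mathcal{O}(n,0)$, its term in degree $i\ge1$ is a sum of copies of $\mathcal{O}(n-i,-i)$. This bundle has no cohomology: for $1\le i\le n$ because of the factor $\mathbb{P}^n$, and for $n<i\le n+M$ because of the factor $\mathbb{P}^M$. Therefore $H^0(\mathcal{O}(n,0))\to\mathcal{O}(Z)$ is bijective.
\end{proof}

In other words, $Z$ is the scheme of all $(\Phi,E)\in\mathcal{U}\times\mathbb{C}^n$ with $\Phi_{01}=1$ that satisfy \eqref{sys} at $z_0,\dots,z_M$. With the aid of Lemma \ref{cyc:lem} we define the \emph{$Q$-operator} $\mathbf{Q}\in\mathcal{F}\otimes\mathcal{A}$ by
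\[
(\mathbf{Q}(z)f)(\rho)=f(z,\xi_1,\dots,\xi_{n-1})\qquad(f\in\mathcal{V}).
\]

\begin{proposition}[Algebra of Integrals]\label{iso:prp}
The assignment $Q_j\mapsto\mathbf{Q}(z_j)$, $E_k\mapsto\hat H_k$ defines an isomorphism of algebras $\mathcal{O}(Z)\to\mathcal{A}$.
\end{proposition}

\begin{proof}
Through \eqref{Phi}, each coordinate on $\mathcal{U}$ is a functional on $\mathcal{V}$, and hence an element of $\mathcal{A}$. This defines $\boldsymbol{\Phi}\in\mathcal{U}\otimes\mathcal{A}$ with $\boldsymbol{\Phi}_{01}=1$ and $\boldsymbol{\Phi}_1=\mathbf{Q}$. By \eqref{five}, the operators $\mathbf{Q}(z_j)\hat H_k$ and $(\Lambda_k\boldsymbol{\Phi})(z_j)$ agree after composition with $\mathrm{ev}_0$, so they are equal. The assignment is therefore a homomorphism, and it is surjective. Both algebras have dimension $\binom{M+n}{n}$ by Lemmas \ref{cyc:lem} and \ref{fin:lem}.
\end{proof}

It remains to pass from the system to the scalar equation.

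\begin{lemma}[Regularity]\label{reg:lem}
In cases \emph{(b)} and \emph{(c)}, a meromorphic solution of \eqref{sys} with $\Phi_1\in\mathcal{F}$ belongs to $\mathcal{U}$.
\end{lemma}

\begin{proof}
Assume for some $k<n$ that $\Phi_1,\dots,\Phi_k$ lie in $\mathcal{F}$ and satisfy \eqref{match}. We have
\[
\mathrm{c}_k\Phi_{k+1}=E_k\Phi_1/[z\pm b]-\mathrm{h}_k\Phi_k-\mathrm{a}_k\Phi_{k-1}.
\]
On the right, the poles at $\omega_r$ cancel by evenness. Those at $\pm(\omega_r-\frac12)$ cancel by Lemma \ref{res:lem}(ii),(iii), and those at $\pm(\xi_{k-1}+1)$ cancel by Lemma \ref{res:lem}(i) and \eqref{match}. The simple poles at $\pm\xi_k$ disappear upon division by $\mathrm{c}_k$, and comparing residues there gives \eqref{match} for $\Phi_{k+1}$. So $\Phi_{k+1}$ is even, has the quasi-periodicity (or growth) of $\mathcal{F}$, and has poles at most at $\pm b$ modulo periods.

At the points $b-1,b-2,\dots$ all coefficients of the system are finite, and the $A_l$ and $\mathrm{c}_1,\dots,\mathrm{c}_{n-1}$ are nonzero. Suppose that $\Phi_{k+1}$ had a pole at $b$. By induction on $i$, the function $\Phi_{k+1+i}$ would have a pole at $b-i$ and none at $b-i'$ for $i'>i$. The last equation of \eqref{sys} would then contain exactly one term with a pole at $b-(n-k)$, which is impossible. Hence $\Phi_{k+1}\in\mathcal{F}$.
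\end{proof}

\subsection{Joint spectrum}
We can now state the solution of the finite-dimensional models. Recall that the eigenvalue of $H$ is $U(\rho)+E_1$.

\begin{theorem}[Spectrum and Separation of Variables]\label{main:thm}
Let $n,M\ge1$ and let the couplings be generic.

\emph{(i)} In case \emph{(a)}, the joint eigenfunctions $f\in\mathcal{V}$ can be normalized by $f(\rho)=1$. The restriction to hooks, $\Phi_{jk}=f(\rho+(j,1^{k-1}))$, is then a bijection onto the set of $M\times n$ matrices that solve the Riccati equation
\begin{multline}\label{riccati}
\sum_{\varepsilon=\pm1}\left(\frac{X(\varepsilon z_j)\,\Phi_{j+\varepsilon,k}}{[\varepsilon z_j+\kappa\pm y_k]}
+\frac{Y(\varepsilon y_k)\,\Phi_{j,k-\varepsilon}}{[\varepsilon y_k+\kappa\pm z_j]}\right)
+\sum_r\frac{C_r\,\Phi_{jk}}{[z_j\pm\frac12]_r[y_k\pm\frac g2]_r}\\
+d'\delta_{j1}\delta_{k1}
=\frac{d\,\Phi_{j1}\Phi_{1k}}{[z_j\pm z_0][y_0\pm y_k]}\qquad(1\le j\le M,\ 1\le k\le n).
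\end{multline}
Here terms with indices outside the matrix are omitted, $d$ is given by \eqref{d}, and $d'=A_1(-b-1)/([1][2b+1])$. The eigenvalues are $E_k=d\,\Phi_{1k}/[y_0\pm y_k]$. Counted with multiplicity, there are exactly $\binom{M+n}{n}$ solutions, and their multiplicities are the algebraic multiplicities of the joint eigenvalues.

\emph{(ii)} In cases \emph{(b)} and \emph{(c)}, a point $E\in\mathbb{C}^n$ is a joint eigenvalue on $\mathcal{V}$ if and only if the Baxter equation \eqref{baxter} has a nonzero solution $Q\in\mathcal{F}$. This solution is unique up to a factor. In case (b) the condition thus says that \eqref{baxter} has a solution of the Bethe form $Q(z)=\prod_{j=1}^M[z\pm\zeta_j]$.

\emph{(iii)} In all three cases the map
\[
\mathcal{S}:\mathcal{V}\to\mathrm{Sym}^n\mathcal{F},\qquad
(\mathcal{S}f)(t_1,\dots,t_n)=\bigl(\mathbf{Q}(t_1)\cdots\mathbf{Q}(t_n)f\bigr)(\rho),
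\]
is a linear isomorphism. It sends a joint eigenfunction with $f(\rho)=1$ to the product $Q(t_1)\cdots Q(t_n)$, where $Q(z)=f(z,\xi_1,\dots,\xi_{n-1})$.
\end{theorem}

\begin{proof}
By Lemma \ref{cyc:lem}, $\mathcal{V}$ is the dual of the regular representation of $\mathcal{A}$. So each character of $\mathcal{A}$ has exactly one eigenfunction up to a factor, and this eigenfunction does not vanish at $\rho$. By Proposition \ref{iso:prp}, restriction identifies the normalized eigenfunctions with the points of $Z$, and it preserves multiplicities.

In case (a), the equations of $Z$ at $z_0$ give the formula for $E_k$ by \eqref{d}. Substituting it into the equations at $z_1,\dots,z_M$ gives \eqref{riccati}.

In cases (b) and (c), the necessity of the condition is Theorem \ref{baxter:thm}. Conversely, by that theorem and Lemma \ref{reg:lem}, a nonzero solution $Q\in\mathcal{F}$ extends to a solution $\Phi\in\mathcal{U}$ of \eqref{sys}. This defines a point of $Z$, so $Q$ is the restriction of an eigenfunction with eigenvalue $E$.

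Finally, by Lemma \ref{fin:lem} and Proposition \ref{iso:prp}, the products $\mathbf{Q}(z_{j_1})\cdots\mathbf{Q}(z_{j_n})$ with $M\ge j_1\ge\dots\ge j_n\ge0$ form a basis of $\mathcal{A}$. Their compositions with $\mathrm{ev}_0$ thus form a basis of $\mathcal{V}^*$, which means that $\mathcal{S}$ is bijective. On a normalized eigenfunction, $\mathbf{Q}(z)$ acts as multiplication by $Q(z)$.
\end{proof}

\subsection{The model without truncation}
We now impose no relation between the couplings and expand all coefficients in powers of $p$. Let $\mathcal{P}=\mathbb{C}[\cos\alpha z]$. By Proposition \ref{int:prp}(iv) with $\varpi=2\pi/\alpha$, the $\hat H_k$ act on $(\mathrm{Sym}^n\mathcal{P})[[p]]$. At $p=0$ the Hamiltonian is Koornwinder's operator \cite{K}, up to normalization and an additive constant. We assume that its eigenvalues are distinct, which excludes only countably many hypersurfaces of couplings.

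Perturbation theory then extends each Koornwinder polynomial to a formal eigenfunction $f_\lambda$ of $H$, unique up to a scalar series. By uniqueness, $f_\lambda$ is a joint eigenfunction of the $\hat H_k$. We denote its eigenvalue by $E_\lambda\in\mathbb{C}[[p]]^n$. By case (c) of Lemma \ref{cyc:lem} we may normalize $f_\lambda(\rho)=1$.

\begin{theorem}[Quantization Condition]\label{formal:thm}
For $E\in\mathbb{C}[[p]]^n$, the Baxter equation \eqref{baxter} has a nonzero solution $Q\in\mathcal{P}[[p]]$ if and only if $E=E_\lambda$ for a partition $\lambda$ with at most $n$ parts. In that case $Q$ is a scalar multiple of $f_\lambda(z,\xi_1,\dots,\xi_{n-1})$.
\end{theorem}

\begin{proof}
The proofs of Theorem \ref{baxter:thm} and Lemma \ref{reg:lem} apply to power series in $p$ whose coefficients are rational in $e^{i\alpha z}$, since all quantities required to be nonzero remain so at $p=0$. Thus each $f_\lambda$ gives a solution, and each solution $Q$ extends to $\Phi\in\mathcal{P}[[p]]^n$ satisfying \eqref{sys} and \eqref{match}.

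After dividing by a power of $p$, we may assume that $Q$ is nonzero modulo $p$. By case (c) of Theorem \ref{main:thm} with $M$ large, $Q(b)$ is a unit, which we normalize to $1$. Moreover, $(\Phi,E)$ then agrees modulo $p$ with the solution attached to some $f_\lambda$.

Suppose the two solutions differ. Their difference in the lowest order of $p$ solves the linearized equations at $p=0$, so for $M$ large it is a nonzero tangent vector to the scheme $Z$ of case (c). But $\mathcal{O}(Z)\cong\mathcal{A}$ is semisimple, because $H$ has simple spectrum on $\mathcal{V}$. Hence $Z$ has no nonzero tangent vectors.
\end{proof}

\section{Duality and degeneration}\label{sec5}

\subsection{Level-rank duality}
The left-hand side of \eqref{riccati} treats $z$ and $y$ on the same footing, with steps $1$ and $g$. Interchanges of step and coupling are known from the kernel functions of the Hamiltonian \cite{KNSh}. Here we obtain an equivalence between the full algebras of integrals of two lattice models.

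Starting from case (a), consider the model with $M$ particles, step size $g$, pair coupling $1$, the same theta functions, and the couplings $\tilde v_r=-v_r$ and
\[
\tilde u_1=u_2+\tfrac{1-g}2-\tfrac\pi\alpha,\quad
\tilde u_2=u_1+\tfrac{1-g}2+\tfrac\pi\alpha,\quad
\tilde u_3=\kappa-u_3-\tfrac{2\pi}\alpha,\quad
\tilde u_4=\kappa-u_4 .
\]
Its formulas arise from ours by interchanging $1$ and $g$ in the arguments of the theta functions. After division of all variables by $g$, it is a model of type (a) at level $n$ with pair coupling $1/g$. We mark its data with a tilde.

\begin{corollary}[Level-Rank Duality]
Transposition of $\Phi$ induces an isomorphism $\mathcal{A}\cong\tilde{\mathcal{A}}$. It identifies $\hat H_k$ with a nonzero multiple of $\tilde{\mathbf{Q}}(\tilde z_k)$. In particular, $[g](H-U(\rho))$ and $[1](\tilde H-\tilde U(\tilde\rho))$ have the same characteristic polynomial.
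\end{corollary}

\begin{proof}
Put $N(z)=[2z][2z+1]X(z)$. Then
\[
Y(y)=\frac{N(-y-\kappa)}{[2y][2y+g]},\quad
d=\frac{\mathrm{Res}_{z=b}N}{[2b+1]},\quad
d'=\frac{-N'(-b-1)}{[2b+1][2b+2][2b+1-g]} .
\]
The truncation condition gives $\tilde b=-b-\kappa$, so $\tilde z_k=-y_k$ and $\tilde y_j=-z_j$. For $\varpi=2\pi/\alpha$, the constants in \eqref{half} satisfy $\lambda_1\lambda_2=-1$ and $\lambda_3\lambda_4=1$. Comparing factor by factor, we find $\tilde N(y)=-N(-y-\kappa)$ and $\tilde C_r=-C_r$. Hence $\tilde X=-Y$, $\tilde Y=-X$, $\tilde d=-d$ and $\tilde d'=-d'$. So the dual Riccati equation is minus the transpose of \eqref{riccati}, and Proposition \ref{iso:prp} gives the isomorphism. The last claim follows from $[g]E_1=d\,\Phi_{11}/[2b+1]=[1]\tilde E_1$.
\end{proof}

\subsection{Free fermions: elliptic Racah polynomials}
Let $\mathrm{H}=\mathrm{A}(z)T+\mathrm{A}(-z)T^{-1}+\mathrm{B}(z)$ be the difference Heun operator. The monic elliptic Racah polynomials of \cite{DG1} are determined by $p_0=1$ and
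\begin{equation}\label{racah}
p_{l+1}(t)=\bigl(t-\mathrm{B}(a+l)\bigr)p_l(t)-\mathrm{A}(a+l-1)\mathrm{A}(-a-l)\,p_{l-1}(t).
\end{equation}
The operators $D_k$ are regular at $g=1$. There we have $y_k=a+n-k$ and $X(z)=\mathrm{A}(z)\Delta(z+1)/\Delta(z)$, with $\Delta(z)=\prod_{i=0}^{n-1}[z\pm\xi_i]$. By comparing residues, the sum in \eqref{Hk} becomes $(\mathrm{B}(z)-\mathrm{B}(y_k))/[z\pm y_k]$. Consequently
\[
\mathrm{h}_k=\Delta^{-1}\bigl(\mathrm{H}-\mathrm{B}(y_k)\bigr)\frac{\Delta}{[z\pm y_k]},
\]
while $\mathrm{a}_{k+1}$ and $\mathrm{c}_{k-1}$ are constant multiples of $1/[z\pm y_k]$. Since
$Y(-y_k)Y(y_{k+1})=\mathrm{A}(y_k-1)\mathrm{A}(-y_k)$, the recurrence \eqref{rec} reduces to \eqref{racah}, and
\[
D_{n-l}=\mathrm{const}\cdot\Delta^{-1}p_l(\mathrm{H})\,\Delta\qquad(0\le l\le n).
\]
The Baxter equation then states that a polynomial of degree $n$ in $\mathrm{H}$ annihilates $\Delta Q/[z\pm b]$. This agrees with the determinantal eigenfunctions of \cite{DG2}. For general $g$, the $D_k$ are thus an operator-valued deformation of the elliptic Racah polynomials.

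\begin{thebibliography}{KNSh}

\bibitem[AN]{AN} F. Atai and M. Noumi, \emph{Eigenfunctions of the van Diejen model generated by gauge and integral transformations}, arXiv:2203.00498.

\bibitem[C1]{C1} O. Chalykh, \emph{Bethe ansatz for the Ruijsenaars model of $BC_1$-type}, SIGMA \textbf{3} (2007), 028.

\bibitem[C2]{C2} O. Chalykh, \emph{Quantum Lax pairs via Dunkl and Cherednik operators}, Comm. Math. Phys. \textbf{369} (2019), 261--316.

\bibitem[D]{D} J. F. van Diejen, \emph{Integrability of difference Calogero-Moser systems}, J. Math. Phys. \textbf{35} (1994), 2983--3004.

\bibitem[DG1]{DG1} J. F. van Diejen and T. G\"orbe, \emph{Elliptic Racah polynomials}, arXiv:2106.07394.

\bibitem[DG2]{DG2} J. F. van Diejen and T. G\"orbe, \emph{Eigenfunctions of a discrete elliptic integrable particle model with hyperoctahedral symmetry}, arXiv:2108.00499.

\bibitem[DG3]{DG3} J. F. van Diejen and T. G\"orbe, \emph{Elliptic Ruijsenaars difference operators on bounded partitions}, Int. Math. Res. Not. (2022).

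\bibitem[GKV]{GKV} V. Ginzburg, M. Kapranov and E. Vasserot, \emph{Residue construction of Hecke algebras}, Adv. Math. \textbf{128} (1997), 1--19.

\bibitem[KH1]{KH1} Y. Komori and K. Hikami, \emph{Quantum integrability of the generalized elliptic Ruijsenaars models}, J. Phys. A \textbf{30} (1997), 4341--4364.

\bibitem[KH2]{KH2} Y. Komori and K. Hikami, \emph{Conserved operators of the generalized elliptic Ruijsenaars models}, J. Math. Phys. \textbf{39} (1998), 6175--6190.

\bibitem[KNSh]{KNSh} Y. Komori, M. Noumi and J. Shiraishi, \emph{Kernel functions for difference operators of Ruijsenaars type and their applications}, SIGMA \textbf{5} (2009), 054.

\bibitem[K]{K} T. H. Koornwinder, \emph{Askey-Wilson polynomials for root systems of type $BC$}, Contemp. Math. \textbf{138} (1992), 189--204.

\bibitem[KMS]{KMS} V. B. Kuznetsov, V. V. Mangazeev and E. K. Sklyanin, \emph{$Q$-operator and factorised separation chain for Jack polynomials}, Indag. Math. \textbf{14} (2003), 451--482.

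\bibitem[KNS]{KNS} V. B. Kuznetsov, F. W. Nijhoff and E. K. Sklyanin, \emph{Separation of variables for the Ruijsenaars system}, Comm. Math. Phys. \textbf{189} (1997), 855--877.

\bibitem[MN]{MN} J. M. Maillet and G. Niccoli, \emph{On quantum separation of variables}, J. Math. Phys. \textbf{59} (2018), 091417.

\bibitem[NS]{NS} M. Noumi and A. Sano, \emph{An infinite family of higher-order difference operators that commute with Ruijsenaars operators of type $A$}, Lett. Math. Phys. \textbf{111} (2021), 91.

\bibitem[Ra]{Ra} E. M. Rains, \emph{Elliptic double affine Hecke algebras}, SIGMA \textbf{16} (2020), 111.

\bibitem[RR]{RR} E. Rains and H. Rosengren, \emph{$Q$-operators for the Ruijsenaars model}, arXiv:2503.18057.

\bibitem[Ru]{Ru} S. N. M. Ruijsenaars, \emph{Hilbert-Schmidt operators vs.\ integrable systems of elliptic Calogero-Moser type IV. The relativistic Heun (van Diejen) case}, SIGMA \textbf{11} (2015), 004.

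\bibitem[SS]{SS} B. Shapiro and M. Shapiro, \emph{On eigenvalues of rectangular matrices}, Proc. Steklov Inst. Math. \textbf{267} (2009), 248--255.

\bibitem[S]{S} E. K. Sklyanin, \emph{Separation of variables: new trends}, Progr. Theoret. Phys. Suppl. \textbf{118} (1995), 35--60.

\end{thebibliography}

\end{document}
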